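\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\n}{{\mathcal N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof for noncommutative spherical means]
{A short proof of the dimension-free maximal inequality for noncommutative spherical means over cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Xu that the operator-valued spherical means on $\Z_{m+1}^d$ satisfy a dimension-free maximal inequality on $L_p$ for every $p>1$. Our constant is also independent of $m$. Each spherical mean is majorized by an integral of noise operators with complex parameter. The Cauchy--Riemann equation makes the parameter real, at the cost of an error that is $p$-summable over the radii. The only maximal theorem we use is the noncommutative Doob inequality.
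\end{abstract}

\maketitle

\section{Introduction}

Stein \cite{St82} discovered that the Hardy--Littlewood maximal operator over Euclidean balls is bounded on $L_p(\R^d)$, $p>1$, uniformly in $d$. The same is true for every symmetric convex body when $p>3/2$, by Bourgain \cite{Bou86} and Carbery \cite{Car86}. The whole range $p>1$ was reached by M\"uller \cite{Mu90} for $\ell_q$-balls with $q<\infty$, and by Bourgain \cite{Bou14} for cubes.

A discrete form of the problem lives on $\Z_{m+1}^d$, $m\geq1$. Write $|u|$ for the number of nonzero coordinates of $u\in\Z_{m+1}^d$, and consider the spherical means
\[
T_kf(s)=\frac{1}{\binom dk m^k}\sum_{|u|=k}f(s-u),\qquad 0\leq k\leq d.
\]
For scalar $f$, dimension-free $L_p$-bounds for $\sup_k|T_kf|$ are due to Harrow, Kolla and Schulman \cite{HKS} ($m=1$, $p=2$), Krause \cite{K} ($m=1$, $p>1$), and Greenblatt, Kolla and Krause \cite{GKK} ($m\geq2$, $p>1$).

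Gao and Xu \cite{GX} carried these bounds over to operator-valued functions. Like \cite{K,GKK}, they follow the method of Nevo and Stein \cite{NS}. They treat small and large radii separately, compare averaged spheres with ergodic means of the noise semigroup, and embed $T_k$ in a family of Ces\`aro means of complex order. The means of negative order are controlled by square functions, whose bounds rest on the estimates for Krawtchouk polynomials in \cite{GKK}. An interpolation of maximal norms finishes the argument.

Our aim is to prove their theorem without this machinery. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We give $\n=L_\infty(\Z_{m+1}^d)\overline{\otimes}\M$ the tensor product of the uniform probability and $\tau$. The maximal norms below are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{main}
For every $1<p\leq\infty$ there is a constant $C_p$, depending on $p$ alone, such that for all $m,d\geq1$ and all $f\in L_p(\n)$,
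\[
\|(T_kf)_{0\leq k\leq d}\|_{L_p(\n;\ell_\infty)}\leq C_p\|f\|_p.
\]
\end{thm}

\begin{remark}
With a constant $C_{p,m}$, this is \cite[Theorem 1.1]{GX}. We have not seen the uniformity in $m$ stated before, even for $\M=\C$.
\end{remark}

As in \cite{GX}, the estimate transfers to group actions. For an action $\alpha$ of $\Z_{m+1}^d$ on $\M$ by $\tau$-preserving $*$-automorphisms, let $M_kx$ be the average of $\alpha_ux$ over the sphere $\{|u|=k\}$.

\begin{thm}\label{action}
For every such action and every $x\in L_p(\M)$,
\begin{align*}
\|(M_kx)_{0\leq k\leq d}\|_{L_p(\M;\ell_\infty)}&\leq C_p\|x\|_p, &&1<p\leq\infty,\\
\|(M_kx)_{0\leq k\leq d}\|_{L_p(\M;\ell^c_\infty)}&\leq \sqrt{C_{p/2}}\,\|x\|_p, &&2<p\leq\infty.
\end{align*}
\end{thm}

The proof of Theorem \ref{main} uses the generating function
\[
P_w=(1+e^w)^{-d}\sum_{j=0}^d\binom dj e^{jw}T_j.
\]
Let $f\geq0$. For real $t$ the $P_t$ are noise operators, and Doob's inequality gives one majorant for all the $P_tf$. For $0<k<d$, positivity of the Fej\'er kernel bounds $T_kf$ by an integral of $P_{t+iy}f$ over a short vertical segment, with a weight concentrated on $y^2\lesssim\frac1k+\frac1{d-k}$. Since $P_w$ is holomorphic and contractive on $L_p$ near the real axis,
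\[
P_{t+iy}=P_t+i(P_{t+y}-P_t)+O_p(y^2)
\]
in the operator norm of $L_p$. The main terms have real parameters. The errors have size $\frac1k+\frac1{d-k}$, so their $p$-th powers have a bounded sum when $p>1$.

The comparison of spheres with noise operators goes back to \cite{HKS}. Closest to our method are the papers of Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} and of Jin and Su \cite{JS} on scalar averages over Euclidean balls in $\Z^d$. They write the multiplier as a Cauchy integral through a saddle point, approximate it by finite differences of Gaussians with real parameters, and sum the errors over the radii. That scheme is theirs. In their form it requires estimates on the arcs far from the saddle, a second saddle for parity, and an expansion whose order tends to infinity as $p\to1$, because the error decays only in $L_2$ before interpolation. Two changes remove these three steps here. Majorizing $T_k$, instead of representing it, discards the far arcs and the second saddle. Expanding directly in $L_p$ makes one first difference sufficient for every $p>1$. Direct $\ell_p$-bounds for differences are also the key to the work of Mirek, Szarek and Wr\'obel \cite{MSW} on discrete cubes.

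Section \ref{sec:prelim} fixes notation and states the two general theorems we use, Stein's interpolation theorem and Junge's Doob inequality. No result of \cite{GX} or \cite{GKK} is needed. Section \ref{sec:noise} contains two lemmas on noise operators. Theorems \ref{main} and \ref{action} are proved in Sections \ref{sec:main} and \ref{sec:action}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$-spaces}
Our reference for these spaces is \cite{PX}. We write $L_p^+$ for the positive cone, and $\re g=(g+g^*)/2$, so that $\|\re g\|_p\leq\|g\|_p$. Every $f\in L_p$ can be written as $f_1-f_2+i(f_3-f_4)$ with $f_j\in L_p^+$ and $\|f_j\|_p\leq\|f\|_p$.

For $1\leq p<\infty$ the function $\lambda\mapsto\lambda^{1/p}$ is operator monotone. Hence, if $(g_k)$ is a finite family of self-adjoint elements of $L_p$, then $G=(\sum_k|g_k|^p)^{1/p}$ satisfies
\begin{equation}\label{lp}
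g_k\leq|g_k|\leq G\quad\text{for all }k,\qquad \|G\|_p^p=\sum_k\|g_k\|_p^p.
\end{equation}

The spaces $L_p(\n)$, $1\leq p\leq\infty$, form a complex interpolation scale with equality of norms \cite{PX}. Stein's interpolation theorem therefore holds for them. We need only the following case.

\begin{thm}[\cite{St56,PX}]\label{stein}
Let $V_\zeta$ be a finite linear combination of translations on $\Z_{m+1}^d$, whose scalar coefficients are bounded and continuous on $\{0\leq\re\zeta\leq1\}$ and holomorphic in the interior. Let $1\leq p_0,p_1\leq\infty$. Suppose that $V_\zeta$ is a contraction on $L_{p_j}(\n)$ whenever $\re\zeta=j$, for $j=0,1$. Then for $0<\theta<1$, $V_\theta$ is a contraction on $L_p(\n)$, where $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$.
\end{thm}

\subsection{Vector-valued noncommutative $L_p$-spaces}
Following \cite{J,JX}, the norm of $(x_k)$ in $L_p(\M;\ell_\infty)$ is the infimum of $\|a\|_{2p}\sup_k\|z_k\|_\infty\|b\|_{2p}$ over the factorizations $x_k=az_kb$. For $p\geq2$, its norm in $L_p(\M;\ell_\infty^c)$ is the infimum of $\sup_k\|z_k\|_\infty\|b\|_p$ over the factorizations $x_k=z_kb$. For $p=\infty$ both equal $\sup_k\|x_k\|_\infty$. The same definitions apply to $\n$.

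If $0\leq x_k\leq a$, then $x_k=a^{1/2}z_ka^{1/2}$ with $\|z_k\|_\infty\leq1$. Thus
\begin{equation}\label{major}
0\leq x_k\leq a\ \text{ for all }k\quad\Longrightarrow\quad\|(x_k)\|_{L_p(\M;\ell_\infty)}\leq\|a\|_p.
\end{equation}
Junge's version of Doob's inequality provides such a majorant for martingales.

\begin{thm}[\cite{J}; see also \cite{JX}]\label{doob}
For $1<p<\infty$ there is a constant $D_p$, depending only on $p$, with the following property. Let $\mathcal E_0,\dots,\mathcal E_n$ be trace-preserving normal conditional expectations of a semifinite von Neumann algebra onto a chain of subalgebras. For every $g\in L_p^+$ there is $F\in L_p^+$ such that $\mathcal E_jg\leq F$ for all $j$ and $\|F\|_p\leq D_p\|g\|_p$.
\end{thm}

\subsection{Noise operators}
For $1\leq l\leq d$, let $E_l$ be the average of all $m+1$ translations in the $l$-th coordinate, and let $A_l$ be the average of the $m$ nonzero ones. The $E_l$ are commuting trace-preserving conditional expectations on $\n$, and $A_l=E_l-\frac1m(I-E_l)$. For $\rho\in\C$, the noise operator is
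\begin{equation}\label{noise}
N_\rho=\prod_{l=1}^d\big(E_l+\rho(I-E_l)\big).
\end{equation}
We have $N_\rho N_{\rho'}=N_{\rho\rho'}$, $N_1=T_0$ and $N_{-1/m}=T_d$.

Sorting the points of a sphere by their supports gives
\[
\prod_{l=1}^d(I+zA_l)=\sum_{j=0}^d\binom djz^jT_j.
\]
Put $z=e^w$ with $|\im w|<\pi$, and divide by $(1+z)^d$. We obtain two expressions for the same operator,
\begin{equation}\label{P}
P_w=\sum_{j=0}^db_j(w)T_j=N_{\rho(w)},
\end{equation}
where
\[
b_j(w)=\binom dj\frac{e^{jw}}{(1+e^w)^d},\qquad \rho(w)=\frac{1-e^w/m}{1+e^w}.
\]
For real $t$, the numbers $b_j(t)$ are binomial probabilities and $-1/m<\rho(t)<1$. In particular $P_t$ is an average of translations, hence a contraction on every $L_p(\n)$.

\section{The noise operators with real and complex parameters}\label{sec:noise}

In this section and the next we fix $1<p<\infty$ and set
\[
\delta=\min\Big\{\frac1p,\,1-\frac1p\Big\}\leq\frac12.
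\]
The first lemma is, up to the value of the constant, a consequence of the maximal theorem of Junge and Xu for symmetric semigroups \cite{JX}. We deduce it directly from Doob's inequality by the familiar device of ordering the coordinates at random, in the spirit of Rota \cite{R}.

\begin{lemma}\label{real}
For $f\in L_p^+(\n)$ there is $F\in L_p^+(\n)$ with $\|F\|_p\leq2D_p\|f\|_p$ such that
\[
0\leq N_\rho f\leq F\qquad\text{for all } -1/m\leq\rho\leq1.
\]
In particular $F$ majorizes $T_0f$, $T_df$ and every $P_tf$ with $t\in\R$.
\end{lemma}

\begin{proof}
Put $g=f+T_df$, and $E_J=\prod_{l\in J}E_l$ for $J\subset\{1,\dots,d\}$. For each permutation $\pi$ of the coordinates, Theorem \ref{doob} gives $F_\pi\geq0$ with $\|F_\pi\|_p\leq2D_p\|f\|_p$ and $E_{\{\pi(1),\dots,\pi(j)\}}g\leq F_\pi$ for $0\leq j\leq d$. Let $F$ be the average of the $F_\pi$. Averaging these inequalities over $\pi$ gives $\sum_{|J|=j}E_Jg\leq\binom djF$. So for $0\leq\rho\leq1$, expanding \eqref{noise} yields
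\[
N_\rho g=\sum_{j=0}^d(1-\rho)^j\rho^{d-j}\sum_{|J|=j}E_Jg\leq F.
\]
The same expansion shows that $N_\rho$ preserves positivity. Thus $N_\rho f$ and $N_{-\rho/m}f=N_\rho T_df$ are positive, and their sum is $N_\rho g\leq F$.
\end{proof}

The second lemma is a quantitative Cauchy--Riemann equation. The first half of its proof is Stein's argument for the holomorphy of symmetric diffusion semigroups \cite[Chapter III]{St70}.

\begin{lemma}\label{CR}
For $t\in\R$ and $-\delta\leq y\leq\delta$,
\[
P_{t+iy}=(1-i)P_t+iP_{t+y}+R_{t,y},\qquad\text{where}\quad\|R_{t,y}\|_{p\to p}\leq y^2/\delta^2.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{strip}
\|P_w\|_{p\to p}\leq1\qquad\text{for }|\im w|\leq\pi\delta.
\end{equation}
If $|\im w|\leq\pi/2$, then $z=e^w$ has nonnegative real part, so
\[
|1-z/m|^2\leq1+|z|^2\leq|1+z|^2.
\]
Hence on this strip the functions $b_j$ are bounded and $|\rho(w)|\leq1$. As each $E_l$ is an orthogonal projection on $L_2(\n)$, it follows from \eqref{noise} and \eqref{P} that $P_w$ is a contraction on $L_2(\n)$. This is \eqref{strip} for $p=2$.

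For $p\neq2$, let $w=\xi+i\eta$ with $|\eta|\leq\pi\delta$, and put $V_\zeta=P_{\xi+i\eta\zeta/(2\delta)}$. For $0\leq\re\zeta\leq1$ the parameter stays in the strip just considered, so $V_\zeta$ is a contraction on $L_2(\n)$. For $\re\zeta=0$ the parameter is real, so $V_\zeta$ is a contraction on $L_1(\n)$ and $L_\infty(\n)$. Apply Theorem \ref{stein} with $\theta=2\delta$ and $p_1=2$, taking $p_0=1$ if $p<2$ and $p_0=\infty$ if $p>2$. Since $V_{2\delta}=P_w$, this proves \eqref{strip}.

By \eqref{strip} and Cauchy's estimates, the coefficients of the Taylor series $P_{t+h}=\sum_{n\geq0}h^nQ_n$ satisfy $\|Q_n\|_{p\to p}\leq(2\delta)^{-n}$. The constant and linear terms cancel in $R_{t,y}$, which leaves
\[
\|R_{t,y}\|_{p\to p}=\Big\|\sum_{n\geq2}(i^n-i)y^nQ_n\Big\|_{p\to p}\leq2\sum_{n\geq2}\Big(\frac{|y|}{2\delta}\Big)^n\leq\frac{y^2}{\delta^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

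The case $p=\infty$ holds with $C_\infty=1$, because each $T_k$ is a contraction on $\n$. For $p<\infty$ we construct a common majorant.

\begin{thm}\label{positive}
Let $K_p=54D_p\delta^{-1}+44\delta^{-4}$. For every $f\in L_p^+(\n)$ there is $H\in L_p^+(\n)$ such that $\|H\|_p\leq K_p\|f\|_p$ and $T_kf\leq H$ for $0\leq k\leq d$.
\end{thm}

Theorem \ref{main} follows with $C_p=4K_p$, by \eqref{major} and the decomposition of $f$ into four positive elements. We need one more lemma. It uses the Fej\'er kernel as a majorant, as in Esseen's inequality for concentration functions \cite{E}.

\begin{lemma}\label{fejer}
For $0<k<d$ there are $t_k\in\R$ and a continuous function $h_k:[-\delta,\delta]\to\C$ such that
\begin{equation}\label{dom}
T_kf\leq\int_{-\delta}^\delta h_k(y)P_{t_k+iy}f\,dy\qquad\text{for all }f\in L_p^+(\n),
\end{equation}
and
\begin{equation}\label{moments}
\int_{-\delta}^\delta|h_k(y)|\,dy\leq\frac{11}{\delta},\qquad
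\int_{-\delta}^\delta y^2|h_k(y)|\,dy\leq\frac{22}{\delta}\Big(\frac1k+\frac1{d-k}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
t=t_k=\log\frac{k}{d-k},\qquad h_k(y)=\frac{\delta-|y|}{\delta^2\,b_k(t+iy)}.
\]
Since $b_j(t+iy)/b_k(t+iy)=e^{i(j-k)y}\,b_j(t)/b_k(t)$, formula \eqref{P} gives
\[
\int_{-\delta}^\delta h_k(y)P_{t+iy}\,dy=\sum_{j=0}^d\frac{b_j(t)}{b_k(t)}\,\Phi(j-k)\,T_j,
\]
where
\[
\Phi(n)=\int_{-\delta}^\delta\frac{\delta-|y|}{\delta^2}e^{iny}\,dy=\Big(\frac{\sin(n\delta/2)}{n\delta/2}\Big)^2,\qquad\Phi(0)=1.
\]
Every coefficient in the sum is nonnegative, and the coefficient of $T_k$ is $1$. This proves \eqref{dom}.

Put $r=k/d=e^t/(1+e^t)$ and $v=dr(1-r)$, so that $\frac1v=\frac1k+\frac1{d-k}$. Stirling's bounds $\sqrt{2\pi n}\,(n/e)^n\leq n!\leq e\sqrt n\,(n/e)^n$, valid for $n\geq1$, give
\[
b_k(t)=\binom dkr^k(1-r)^{d-k}\geq\frac{\sqrt{2\pi}}{e^2\sqrt v}\geq\frac1{3\sqrt v}.
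\]
Moreover $1-\cos y\geq y^2/4$ for $|y|\leq1$, and so
\[
\frac{b_k(t)}{|b_k(t+iy)|}=|1-r+re^{iy}|^d=\big(1-2r(1-r)(1-\cos y)\big)^{d/2}\leq e^{-vy^2/4}.
\]
Therefore $|h_k(y)|\leq3\delta^{-1}\sqrt v\,e^{-vy^2/4}$. This bound is $6\sqrt\pi/\delta$ times the centered Gaussian density of variance $2/v$. As $6\sqrt\pi<11$, we get \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $F$ be given by Lemma \ref{real}, and let $0<k<d$. The right side of \eqref{dom} is self-adjoint. Inserting Lemma \ref{CR} and taking real parts, we find
\[
T_kf\leq\int_{-\delta}^\delta\Big(\re\big[(1-i)h_k(y)\big]\,P_{t_k}f+\re\big[ih_k(y)\big]\,P_{t_k+y}f\Big)dy+g_k,
\]
where
\[
g_k=\re\int_{-\delta}^\delta h_k(y)R_{t_k,y}f\,dy.
\]
Because $0\leq P_tf\leq F$ for all real $t$, the first integrand is at most $(\sqrt2+1)|h_k(y)|F$. By \eqref{moments} and the bound on $R_{t_k,y}$,
\[
T_kf\leq\frac{27}{\delta}F+g_k,\qquad\|g_k\|_p\leq\frac{22}{\delta^3}\Big(\frac1k+\frac1{d-k}\Big)\|f\|_p.
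\]
Let $G=(\sum_{0<k<d}|g_k|^p)^{1/p}$. By \eqref{lp} we have $g_k\leq G$ for each $k$. Since $\sum_{k\geq1}k^{-p}\leq\frac p{p-1}\leq\frac1\delta$, Minkowski's inequality gives
\[
\|G\|_p\leq\frac{44}{\delta^3}\Big(\sum_{k\geq1}k^{-p}\Big)^{1/p}\|f\|_p\leq\frac{44}{\delta^4}\|f\|_p.
\]
The two remaining means $T_0f$ and $T_df$ are majorized by $F$. Hence $H=27\delta^{-1}F+G$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{action}}\label{sec:action}

We use Calder\'on's transference method, as in \cite{HLW,GX}. On a finite group it amounts to averaging the majorant.

\begin{proof}[Proof of Theorem \ref{action}]
The case $p=\infty$ is clear, so let $p<\infty$. Each $\alpha_s$ acts as a positive isometry on $L_p(\M)$. Given $x\in L_p^+(\M)$, apply Theorem \ref{positive} to $f(s)=\alpha_{-s}x$, for which $\|f\|_p=\|x\|_p$. For every $s$ and $k$ we have $M_kx=\alpha_s(T_kf(s))\leq\alpha_s(H(s))$. Let $a$ be the average of $\alpha_s(H(s))$ over $s\in\Z_{m+1}^d$. By the triangle and H\"older inequalities,
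\begin{equation}\label{transfer}
0\leq M_kx\leq a\quad\text{for all }k,\qquad\|a\|_p\leq\|H\|_p\leq K_p\|x\|_p.
\end{equation}
The first estimate follows from \eqref{major} and the decomposition into four positive elements.

Now let $p>2$ and $x\in L_p(\M)$. Apply \eqref{transfer} to $|x|^2$ with exponent $p/2$. By the operator convexity of $x\mapsto|x|^2$, we obtain $|M_kx|^2\leq M_k(|x|^2)\leq a$ with $\|a\|_{p/2}\leq K_{p/2}\|x\|_p^2$. Thus $M_kx=z_ka^{1/2}$ with contractions $z_k\in\M$, which gives the second estimate.
\end{proof}

\begin{remark}
Gao and Xu pass from the tracial case to state-preserving actions on general von Neumann algebras by Haagerup reduction, and they work out several examples \cite[Sections 5 and 6]{GX}. Those deductions use only the statement of Theorem \ref{action}, and we do not repeat them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bou86} J. Bourgain, \emph{On the $L^p$-bounds for maximal functions associated to convex bodies in $\R^n$}, Israel J. Math. \textbf{54} (1986), 257--265.

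\bibitem{Bou14} J. Bourgain, \emph{On the Hardy--Littlewood maximal function for the cube}, Israel J. Math. \textbf{203} (2014), 275--293.

\bibitem{Car86} A. Carbery, \emph{An almost-orthogonality principle with applications to maximal functions associated to convex bodies}, Bull. Amer. Math. Soc. \textbf{14} (1986), 269--273.

\bibitem{E} C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 210--216.

\bibitem{GX} L. Gao and B. Xu, \emph{Dimension-free maximal inequalities for noncommutative spherical means over cyclic groups}, arXiv:2511.13449.

\bibitem{GKK} J. Greenblatt, A. Kolla and B. Krause, \emph{Dimension-free $L^p$-maximal inequalities in $\Z_{m+1}^N$}, arXiv:1406.7229.

\bibitem{HKS} A. W. Harrow, A. Kolla and L. J. Schulman, \emph{Dimension-free $L_2$ maximal inequality for spherical means in the hypercube}, Theory Comput. \textbf{10} (2014), 55--75.

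\bibitem{HLW} G. Hong, B. Liao and S. Wang, \emph{Noncommutative maximal ergodic inequalities associated with doubling conditions}, Duke Math. J. \textbf{170} (2021), 205--246.

\bibitem{HNW} M. Hormozi, J. Niksi\'nski and B. Wr\'obel, \emph{Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres}, arXiv:2609.10763.

\bibitem{JS} K. Jin and Q. Su, \emph{Full-radius dimension-free maximal inequalities for discrete Euclidean balls}, arXiv:2609.08433.

\bibitem{J} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{K} B. Krause, \emph{Dimension-free maximal inequalities for spherical means in the hypercube}, arXiv:1309.4466.

\bibitem{MSW} M. Mirek, T. Z. Szarek and B. Wr\'obel, \emph{Dimension-free estimates for discrete maximal functions over cubes in $\Z^d$}, arXiv:2609.24030.

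\bibitem{Mu90} D. M\"uller, \emph{A geometric bound for maximal functions associated to convex bodies}, Pacific J. Math. \textbf{142} (1990), 297--312.

\bibitem{NS} A. Nevo and E. M. Stein, \emph{A generalization of Birkhoff's pointwise ergodic theorem}, Acta Math. \textbf{173} (1994), 135--154.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{R} G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{St56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem{St70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

\bibitem{St82} E. M. Stein, \emph{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. \textbf{7} (1982), 359--376.

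\end{thebibliography}

\end{document}
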